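\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{openproblem}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}

\begin{document}

\title{Spanning-cluster-avoiding percolation in $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the explosive percolation model of Cho, Hwang, Herrmann and Kahng in dimension $d\ge 2$. At each step $m$ vacant edges of a large box are drawn at random and one of them is occupied, chosen if possible so that the top and the bottom of the box stay disconnected. In all dimensions we prove the predicted dichotomy: the only possible constant limits of the spanning threshold are $p_c$ and $1$. We give a necessary and sufficient condition for each, in terms of the watershed of the minimal spanning forest. Two choices leave the threshold at $p_c$ in every dimension. In the plane, a fixed finite number of choices moves it to $1$, and the order parameter then jumps from $0$ to $1$. For the site model on the triangular lattice, six choices suffice to move the threshold to $1$.
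\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}
The spanning-cluster-avoiding (SCA) model was proposed by Cho, Hwang, Herrmann and Kahng in 2013 \cite{CHHK}, during the debate on explosive percolation. Simulations of Achlioptas, D'Souza and Spencer \cite{ADS} had indicated that choosing between two random edges can make the percolation transition discontinuous. Riordan and Warnke \cite{RW} then proved that on the complete graph no fixed number of choices can do this. The SCA model asks whether a fixed number of choices can do it on a lattice, where percolation means spanning. Informally, we are offered $m$ random vacant edges at each step, and we take one which does not connect the top of the box to its bottom, for as long as such an edge is offered.

On the basis of heuristic arguments and simulations, it was predicted in \cite{CHHK} that the effect of the choices is all or nothing. There should be a tricritical value
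\begin{equation}\label{eq:mc}
m_c=\frac{d}{d-D},
\end{equation}
where $D$ is the fractal dimension of the set of edges which have to be avoided. For $m<m_c$ the threshold should be that of ordinary percolation. For $m>m_c$ spanning should be delayed until almost all edges are occupied, and the transition should be discontinuous. In the plane both cases should occur, with $m=2$ on the continuous side. In this paper we prove the dichotomy in every dimension, and we prove that both cases occur in the plane.

\subsection{Definition of the SCA model}
Fix integers $d\ge2$ and $m\ge 2$. Let $G_L$ be the nearest neighbor graph on
\[
V_L=(\BZ/L\BZ)^{d-1}\times\{1,\dots,L\},
\]
and let $N\sim dL^d$ be its number of edges. We call the last coordinate the height. The vertices of height $1$ and $L$ form the \emph{bottom plate} and the \emph{top plate}.

\begin{definition}
A set $F$ of edges spans if it contains a path between the two plates. An edge $e$ is a bridge of $F$ if $F$ does not span and $F\cup\{e\}$ does.
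\end{definition}

\begin{definition}\label{def:sca}
The SCA model is the following sequence $\emptyset=F_0\subset F_1\subset\dots\subset F_N$ of sets of occupied edges. Given $F_k$, draw $m$ vacant edges independently and uniformly. If some of them are not bridges of $F_k$, occupy one of these, chosen uniformly. Otherwise occupy one of the $m$ edges, chosen uniformly. We set
\[
\tau:=\max\{k: F_k\text{ does not span}\},\qquad t_L:=\tau/N,
\]
and call $t_L$ the spanning threshold.
\end{definition}

A spanning set has no bridges, so after step $\tau+1$ the remaining edges are occupied in uniformly random order. The order parameter is the density of the spanning cluster, where each plate counts as connected. That is, $\Phi_L(k):=0$ for $k\le\tau$, and for $k>\tau$ we let $\Phi_L(k)$ be the fraction of vertices joined to a plate by edges of $F_k$.

The behavior of the model is governed by a random set which does not depend on $m$.

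\begin{definition}\label{def:watershed}
Give the edges independent labels $U=(U_e)$, uniform on $[0,1]$, and examine them in increasing order of their labels. Reject an edge if it is a bridge of the set of edges accepted so far, and accept it otherwise. The watershed $W=W_L$ is the set of rejected edges. We write
\[
Z_L:=\frac{|W_L|^m}{N^{m-1}}.
\]
\end{definition}

If each plate is contracted to a point, then $W$ is the set of edges between the two trees of the minimal spanning forest rooted at these two points.

\subsection{Main results}
Let $p_c$ and $\theta(p)$ be the critical point and the percolation probability of Bernoulli bond percolation on $\BZ^d$. Limits are taken in probability, along any given sequence $L\to\infty$. We write w.h.p.\ for ``with probability tending to one''.

The first result is the dichotomy. It needs no assumption on the existence of exponents.

\begin{theorem}\label{thm:dichotomy}
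For every $d\ge2$ and $m\ge2$ the following hold.
\begin{enumerate}
\item We have $t_L\to1$ if and only if $Z_L\to0$. In this case $\Phi_L(\tau+1)\to1$.
\item We have $t_L\to p_c$ if and only if $Z_L\to\infty$. In this case $\Phi_L(\lfloor tN\rfloor)\to\theta(t)$ for every $t\in(0,1)\setminus\{p_c\}$.
\item The threshold $t_L$ does not converge to any other constant.
\end{enumerate}
\end{theorem}

Every vertical line contains an edge of $W$, so $|W|\ge L^{d-1}$. We thus obtain formula \eqref{eq:mc}, together with an unconditional lower bound on $m_c$.

\begin{corollary}\label{cor:mc}
If $\log|W_L|/\log L\to D$, then $t_L\to p_c$ for $m<d/(d-D)$ and $t_L\to1$ for $m>d/(d-D)$. Without any assumption, $t_L\to p_c$ for $m<d$.
\end{corollary}

The second result shows that both regimes occur in the plane, where $p_c=1/2$.

\begin{theorem}\label{thm:plane}
Let $d=2$. There is $m_0<\infty$ such that the following hold w.h.p., for some $c=c(m)>0$.
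\begin{enumerate}
\item If $m=2$, then $|t_L-1/2|\le L^{-c}$.
\item If $m\ge m_0$, then $t_L\ge1-L^{-c}$.
\end{enumerate}
\end{theorem}

In the plane $\theta$ is continuous. Hence, by Theorem~\ref{thm:dichotomy}, the transition is continuous for $m=2$, while for $m\ge m_0$ a single edge takes the order parameter from $0$ to $1-o(1)$. Together with Corollary~\ref{cor:mc}, we also see that two choices leave the threshold at $p_c$ in every dimension.

Next we give an explicit value of $m_0$ for the site model on the triangular lattice. Here we take $d=2$ and add to $G_L$ all edges in direction $(1,1)$. The plates are occupied from the start, and the other $N=L(L-2)$ sites play the role of the edges in the definitions above.

\begin{theorem}\label{thm:triangular}
For the site model on the triangular lattice, Theorem~\ref{thm:plane} holds with $m_0=6$.
\end{theorem}

Finally we describe the fluctuations of the threshold for the bond model, above the tricritical point and in the borderline case.

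\begin{theorem}\label{thm:fluctuations}
Let $d\ge2$ and $m\ge2$.
\begin{enumerate}
\item If $Z_L\to0$, then for every $x>0$,
\[
\BP\left(1-t_L\le x\Big(\frac{Z_L}{m-1}\Big)^{1/(m-1)}\right)\longrightarrow\exp\big(-x^{1-m}\big).
\]
\item If $\log Z_L$ is tight, then every subsequential limit law of $t_L$ has support $[p_c,1]$.
\end{enumerate}
\end{theorem}

When $D$ exists and $m>m_c$, part (1) gives $1-t_L=N^{-(m/m_c-1)/(m-1)+o(1)}$, which is the finite-size exponent predicted in \cite{CHHK}.

Let us stress what is not proved. We do not determine $D$, nor show that it exists. Simulations give $D\approx1.2168$ in the plane \cite{Fehr}, so that $m_c\approx2.55$ and one expects $m_0=3$. For $d\ge3$ and $m\ge d$ we do not decide which case of Theorem~\ref{thm:dichotomy} occurs.

\subsection{Related work}
Rules with choices were simulated on lattices by Ziff \cite{Ziff}. The process of Definition~\ref{def:watershed}, in which bridges are never occupied, was studied numerically by Schrenk, Ara\'ujo, Andrade and Herrmann \cite{SAAH}. They found that the number of bridges grows with the same exponent $D$ at every density above $p_c$. The argument of \cite{CHHK} takes this scaling form as an input, and adds up over the steps the probability that all $m$ edges are bridges. Section~\ref{sec:coupling} makes this summation exact. Proposition~\ref{prop:fraction} proves a version of the input which does not refer to exponents: at any supercritical density, a positive fraction of the final watershed already consists of bridges. We are not aware of earlier rigorous results on the SCA model.

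In the plane the watershed is a path in a spanning tree of the dual lattice which is minimal for the reversed labels, closed up by one edge. Aizenman, Burchard, Newman and Wilson \cite{ABNW} showed that the branches of the minimal spanning tree have dimension strictly between $1$ and $2$, using the tortuosity method of Aizenman and Burchard \cite{AB}. Garban, Pete and Schramm \cite{GPS} constructed the scaling limit of this tree on the triangular lattice, and bounded the dimension of its branches by comparison with near-critical percolation. Section~\ref{sec:plane} uses these two ideas. We give the proofs, since we need bounds on the number of edges and for our boundary conditions. The value $m_0=6$ comes from the backbone exponent computed by Nolin, Qian, Sun and Zhuang \cite{NQSZ}.

In higher dimensions the size of the watershed is tied to the number of trees in the minimal spanning forest, a question raised by Newman and Stein \cite{NS}. It is predicted in \cite{CHHK} that $m_c$ is finite exactly for $d<6$.

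\subsection{Open Problems}
Our results reduce the remaining predictions to the following questions on the watershed.

\begin{openproblem}
Show that in the plane $|W_L|/L^{4/3}\to0$. By Theorem~\ref{thm:dichotomy}, this is equivalent to $t_L\to1$ for $m=3$.
\end{openproblem}

\begin{openproblem}
Show that for $d=3$ there is $c>0$ such that $|W_L|\le L^{3-c}$ w.h.p.
\end{openproblem}

\subsection{Organization of the paper}
In Section~\ref{sec:coupling} we build the SCA model from the labels $U$. Section~\ref{sec:bridges} compares the number of bridges at a given density with the size of the watershed. In Section~\ref{sec:regimes} we deduce Theorems~\ref{thm:dichotomy} and~\ref{thm:fluctuations}. Section~\ref{sec:plane} treats the two planar lattices and proves Theorems~\ref{thm:plane} and~\ref{thm:triangular}. Throughout, $c$ and $C$ denote positive constants which do not depend on $L$ and may change from line to line.

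\section{Coupling with Bernoulli percolation}\label{sec:coupling}

In this section we show that, up to the spanning time, the SCA model is the process of accepted edges, stopped at a random step.

Call an edge \emph{$p$-open} if $U_e\le p$ and \emph{$p$-closed} otherwise. Let $n(p)$ be the number of $p$-open edges. By the Dvoretzky--Kiefer--Wolfowitz inequality, w.h.p.
\begin{equation}\label{eq:np}
\sup_{0\le p\le1}|n(p)-pN|\le N^{3/4}.
\end{equation}
Let $W(p)$ be the set of $p$-open edges of $W$, so that $a(p):=n(p)-|W(p)|$ is the number of accepted $p$-open edges. Let $K(p)$ be the set of vertices joined to a plate by a $p$-open path.

For $0\le k\le N-|W|$, let $A_k$ be the set of the first $k$ accepted edges and $b_k$ its number of bridges. A bridge of $A_k$ is a bridge of all later sets $A_j$, so it belongs to $W$. Conversely, every edge of $W(p)$ is a bridge of $A_{a(p)}$. Hence
\begin{equation}\label{eq:bk}
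b_k\le|W|\quad\text{for all }k,\qquad b_k\ge|W(p)|\quad\text{for }k\ge a(p).
\end{equation}
In particular, the second bound holds for $k\ge n(p)$. Set
\[
h_k:=\Big(\frac{b_k}{N-k}\Big)^m\quad\text{for }k\le N-|W|.
\]
Then $h_{N-|W|}=1$, and we put $h_k:=1$ for larger $k$.

\begin{lemma}\label{lem:coupling}
The SCA model can be coupled with $U$ so that the following hold.
\begin{enumerate}
\item We have $F_k=A_k$ for $k\le\tau$, and
\begin{equation}\label{eq:survival}
\BP(\tau\ge k\mid U)=\prod_{j<k}(1-h_j).
\end{equation}
\item Let $p_*$ be the largest label in $A_\tau$. For every $p\ge p_*$ there is a step $k(p)>\tau$ with
\[
n(p)-|W(p_*)|\le k(p)\le n(p)+1\qquad\text{and}\qquad\Phi_L(k(p))=|K(p)|/L^d.
\]
Moreover, $k(p_*)=\tau+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on all labels examined up to the $k$-th acceptance. The other labels are then independent and uniform above the last examined one. Rejected edges remain bridges, so no vacant edge which is not a bridge of $A_k$ has been examined. The next accepted edge is the one among these with the least label, and it is therefore uniform among them.

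In Definition~\ref{def:sca}, given $F_k=A_k$, all $m$ edges are bridges with probability $h_k$. By symmetry, the new edge is then a uniform bridge, and otherwise it is a uniform vacant edge which is not a bridge. So take independent uniform variables $\zeta_0,\zeta_1,\dots$ on $[0,1]$, independent of $U$, and let $\tau:=\min\{k:\zeta_k\le h_k\}$. Set $F_k:=A_k$ for $k\le\tau$ and $F_{\tau+1}:=A_\tau\cup\{e_*\}$, where $e_*$ is a uniform bridge of $A_\tau$. This process has the correct law up to step $\tau+1$, and (1) holds.

To continue, give the edges of $W(p_*)$ new independent labels, uniform on $[p_*,1]$. Given the history so far, all vacant edges now carry independent uniform labels on $[p_*,1]$. Occupy them in increasing order, and let $k(p)$ be the number of occupied edges when level $p$ is reached. Then $F_{k(p)}$ differs from the set of originally $p$-open edges only inside $W(p_*)\cup\{e_*\}$, which gives the bounds on $k(p)$. Both sets contain $A_\tau$, and each edge of $W(p_*)\cup\{e_*\}$ has both endpoints joined to a plate by $A_\tau$. Thus the two sets join the same vertices to the plates.
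\end{proof}

\begin{remark}\label{rem:variants}
The proofs of \eqref{eq:bk} and \eqref{eq:survival} use only that spanning is an increasing property, so they apply to the site model as well.
\end{remark}

\section{Bridges in the supercritical regime}\label{sec:bridges}

The main result of this section is the following.

\begin{proposition}\label{prop:fraction}
Let $d\ge2$.
\begin{enumerate}
\item If $p<p_c$, then w.h.p.\ $W(p)=\emptyset$ and $b_k=0$ for all $k\le n(p)$.
\item If $p>p_c$, then there is $c(p)>0$ such that w.h.p.\ $|W(p)|\ge c(p)|W|$.
\item For every $\varepsilon>0$ there is $p<1$ such that w.h.p.\ $|W(p)|\ge(1-\varepsilon)|W|$.
\end{enumerate}
\end{proposition}

We use the following standard facts about Bernoulli bond percolation on $\BZ^d$, $d\ge2$. In this section distances are measured in the supremum norm.
\begin{itemize}
\item[(P1)] For $p<p_c$, the probability that the origin is joined to distance $r$ decays exponentially in $r$ \cite[Chapter 5]{Grimmett}.
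\item[(P2)] For $p>p_c$, the origin lies in an infinite open cluster of the half-space $\{x_1\ge0\}$ with probability $\theta_H(p)>0$ \cite{GM}, \cite[Section 7.3]{Grimmett}.
\item[(P3)] For $p>p_c$, with probability tending to one as $r\to\infty$, percolation restricted to a cube of side $r$ has exactly one cluster of diameter at least $r^{1/3}$. This cluster meets all faces of the cube and has $(\theta(p)+o(1))r^d$ vertices \cite{PP}, \cite[Section 7.4]{Grimmett}.
\item[(P4)] The function $\theta$ is continuous on $(p_c,1]$ \cite[Section 8.3]{Grimmett}.
\end{itemize}

We first record the geometry of $W$. Edges inside a plate are always accepted. Each edge of $W$ has one endpoint joined by accepted edges to the top plate and the other to the bottom plate. As $G_L$ is connected, the accepted edges therefore form exactly two components. We call them the \emph{top basin} and the \emph{bottom basin}. The set of edges between them is $W$.

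The proof of the next lemma is a parity argument of the type used by Tim\'ar \cite{Timar}.

\begin{lemma}\label{lem:connected}
Call two edges adjacent if they lie on a common unit square. Then $W$ is connected.
\end{lemma}

\begin{proof}
Let $W'$ be a component of $W$. A unit square contains an even number of edges of $W$, all in the same component, so it contains an even number of edges of $W'$. A cycle in the bottom plate contains none. These cycles generate all cycles of $G_L$ modulo $2$, since any cycle can be pushed down to the bottom plate by adding vertical unit squares. Hence $W'$ meets every cycle in an even number of edges, and so it is the edge boundary of a set $S$ of vertices. Each basin is connected by edges outside $W$, so it is contained in $S$ or in its complement. Since $W'\neq\emptyset$, the set $S$ is one of the basins and $W'=W$.
\end{proof}

Extend the labels independently to the infinite cylinder $(\BZ/L\BZ)^{d-1}\times\BZ$. Color a vertex red if it is in the top basin or has height greater than $L$, and blue otherwise. The edges with endpoints of different colors are exactly those of $W$. The \emph{invasion} from a vertex $x$ starts with the set $\{x\}$ and repeatedly adds the outer endpoint of the boundary edge with the least label.

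\begin{lemma}\label{lem:invasion}
Let $x\in V_L$. All vertices invaded from $x$, up to and including the first one that lies in a plate, have the color of $x$.
\end{lemma}

\begin{proof}
Suppose that the current set $S$ is disjoint from the plates, and let $e$ be its boundary edge with the least label. When $e$ is examined, no edge leaving $S$ has been accepted. So the endpoint of $e$ in $S$ is not yet joined to a plate, and $e$ is accepted.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fraction}]
(1) If $A_{a(p)}$ has a bridge, then there is a $p$-open path of diameter at least $L/2-1$. By (P1) and a union bound, w.h.p.\ there is none. Then $W(p)=\emptyset$ and $a(p)=n(p)$.

(3) The number of connected sets of $k$ edges is at most $NC^k$. Recall that $|W|\ge L$. By Lemma~\ref{lem:connected}, the probability that $W$ has more than $\varepsilon|W|$ edges which are $p$-closed is at most
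\[
N\sum_{k\ge L}(2C)^k(1-p)^{\varepsilon k}.
\]
This tends to $0$ if $p$ is close enough to $1$.

(2) We divide the proof into three steps.

\medskip
\noindent\textbf{Step 1: good blocks.}
Let $R$ be a large integer, let $M:=\lceil(10R)^{1/3}\rceil$, and let $L>20R$. Partition each coordinate into intervals with lengths between $R$ and $2R$, and call the products of these intervals blocks. For each block $Q$ fix a cube $Q^+$ of side $10R$ which contains the $2R$-neighborhood of $Q$. We call $Q$ \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] The cube $Q^+$ has exactly one $p$-open cluster $\mathcal C_Q$ of diameter at least $M$, and this cluster meets all faces of $Q^+$.
\item[(G2)] For every $x$ within distance $1$ of $Q$, the invasion from $x$ reaches a $p$-open cluster of $Q^+$ of diameter at least $M$, before it leaves the ball of radius $R$ around $x$.
\end{itemize}
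This event depends only on the labels in $Q^+$. We claim that its probability tends to $1$ as $R\to\infty$, uniformly in $L$ and $Q$.

For (G1) this is (P3). For (G2) we argue as in \cite{CCN}. For $1\le j\le R/(3M)$, let $z_j$ be the first vertex invaded from $x$ at distance $2jM$ from $x$. Choose a coordinate half-space with $z_j$ on its boundary which does not meet the open ball of radius $2jM$ around $x$. Let $E_j$ be the event that $z_j$ is joined to distance $M$ by a $p$-open path in this half-space. The labels of the edges with an endpoint at distance less than $2jM$ from $x$ determine $z_j$ and $E_1,\dots,E_{j-1}$, and they are independent of the labels in the half-space. By (P2), the conditional probability of $E_j$ given these labels is at least $\theta_H(p)$. If some $E_j$ occurs, then $x$ has the property required in (G2). Hence (G2) fails with probability at most
\[
(2R+2)^d\,(1-\theta_H(p))^{\lfloor R/(3M)\rfloor},
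\]
which proves the claim.

\medskip
\noindent\textbf{Step 2: an edge of $W(p)$ near each good block.}
Let $Q$ be a good block which contains an endpoint of an edge $\{x,y\}\in W$. We show that $\mathcal C_Q$ contains a vertex with the color of $x$. If the invasion from $x$ reaches $\mathcal C_Q$ no later than it reaches a plate, this follows from Lemma~\ref{lem:invasion}. Otherwise it reaches a plate inside $Q^+$, and by the same lemma this plate has the color of $x$. The cluster $\mathcal C_Q$ joins the lowest and the highest face of $Q^+$, so it meets this plate.

The same argument applies to $y$. Thus $\mathcal C_Q$ contains vertices of both colors, and one of its edges belongs to $W(p)$.

\medskip
\noindent\textbf{Step 3: a Peierls bound.}
Call two blocks neighbors if they are at distance $1$. Let $\mathcal B$ be the set of blocks which contain an endpoint of an edge of $W$. By Lemma~\ref{lem:connected} it is connected, and
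\[
|\mathcal B|\ge\frac{|W|}{2d(2R)^d}\ge\frac{L}{2d(2R)^d}.
\]
Each cube $Q^+$ meets at most $C_0$ such cubes, where $C_0$ depends only on $d$. So among any $k/2$ blocks there are $k/(2C_0)$ with disjoint cubes. Let $\delta_R$ bound the probability that a block is not good. The probability that some connected set of $k$ blocks which meets $V_L$ has fewer than $k/2$ good blocks is at most
\[
L^dC^k\delta_R^{\,k/(2C_0)},
\]
where $C$ depends only on $d$. By Step 1 we can fix $R$ so that this is at most $L^d2^{-k}$. Summing over $k\ge L/(2d(2R)^d)$, we find that w.h.p.\ at least half of the blocks of $\mathcal B$ are good. By Step 2, we then have $|W(p)|\ge|\mathcal B|/(2C_0)\ge c(p)|W|$.
\end{proof}

\section{The two regimes}\label{sec:regimes}

We now combine the previous two sections into three estimates. First, by Proposition~\ref{prop:fraction}(1), \eqref{eq:np} and \eqref{eq:survival},
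\begin{equation}\label{eq:sub}
\BP(t_L\le t)\to0\qquad\text{for }t<p_c.
\end{equation}
Second, let $p_c<s<t<1$ and fix $p\in(p_c,s)$. By \eqref{eq:np}, \eqref{eq:bk} and Proposition~\ref{prop:fraction}(2), w.h.p.
\begin{equation}\label{eq:hlower}
h_k\ge\Big(\frac{c(p)|W|}{N}\Big)^m=\frac{c(p)^mZ_L}{N}\qquad\text{for all }k\ge a(p),
\end{equation}
and $a(p)\le sN$. Hence there is $c=c(s,t)>0$ such that w.h.p.
\begin{equation}\label{eq:upper}
\BP(t_L>t\mid U)\le e^{-cZ_L}\,\BP(t_L\ge s\mid U).
\end{equation}
Third, $h_k\le(|W|/(N-k))^m$ for all $k<N$. Thus, for $0\le s<t<1$,
\begin{equation}\label{eq:lower}
\BP(s\le t_L\le t\mid U)\le\sum_{sN\le k\le tN}h_k\le\frac{t-s+1/N}{(1-t)^m}\,Z_L.
\end{equation}

We also need the density of $K(p)$. For $p>p_c$,
\begin{equation}\label{eq:K}
|K(p)|/L^d\to\theta(p).
\end{equation}
Indeed, $G_L$ contains a cube of side $L$, so the lower bound follows from (P3). For the upper bound, a vertex of $K(p)$ at distance more than $r$ from the plates is joined to distance $r$. Apply the law of large numbers to these finitely dependent events, and then let $r\to\infty$.

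\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We start with the threshold. If $Z_L\to0$, then \eqref{eq:lower} with $s=0$ gives $t_L\to1$. Conversely, if $\BP(t_L>t)\to1$ for a single $t\in(p_c,1)$, then \eqref{eq:upper} gives $Z_L\to0$. This proves the equivalence in (1). It also shows that $t_L$ cannot converge to a constant in $(p_c,1)$, which together with \eqref{eq:sub} proves (3).

If $Z_L\to\infty$, then \eqref{eq:sub} and \eqref{eq:upper} give $t_L\to p_c$. Conversely, suppose that $t_L\to p_c$, and let $\delta>0$ be small. Then w.h.p.\ $\BP(|t_L-p_c|\le\delta\mid U)\ge1/2$. By \eqref{eq:lower}, w.h.p.\ $Z_L\ge c/\delta$, with $c$ independent of $\delta$. Hence $Z_L\to\infty$.

We turn to the order parameter. In case (1) we have $n(p_*)\ge\tau$, so $p_*\to1$ by \eqref{eq:np}. By Lemma~\ref{lem:coupling}(2), \eqref{eq:K} and (P4),
\[
\Phi_L(\tau+1)=|K(p_*)|/L^d\to1.
\]

In case (2), the claim for $t<p_c$ is \eqref{eq:sub}. For $t>p_c$ we first show that $|W(p_*)|/N\to0$. Let $p_c<p<p'<1$. At a vertex outside the plates, the incident edge with the least label is always accepted. By the law of large numbers, w.h.p.\ this label lies in $(p,p']$ for a positive fraction of the vertices. So w.h.p.\ $a(p')-a(p)\ge cN$, and \eqref{eq:hlower} gives
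\[
\BP(\tau\ge a(p')\mid U)\le e^{-cZ_L}\to0.
\]
Thus w.h.p.\ $p_*\le p'$. By Proposition~\ref{prop:fraction}(1), for every $p''<p_c$ we get w.h.p.
\[
|W(p_*)|\le n(p')-n(p'').
\]
Since $p'$ and $p''$ can be arbitrarily close to $p_c$, we have $|W(p_*)|/N\to0$.

Lemma~\ref{lem:coupling}(2) now gives $k(p)/N\to p$ for every fixed $p>p_c$. As $\Phi_L$ is nondecreasing, for small $\delta>0$ we have w.h.p.
\[
|K(t-\delta)|\le L^d\,\Phi_L(\lfloor tN\rfloor)\le|K(t+\delta)|.
\]
We conclude by \eqref{eq:K} and (P4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluctuations}]
(1) Put
\[
\varrho:=\Big(\frac{|W|^m}{m-1}\Big)^{1/(m-1)}=N\Big(\frac{Z_L}{m-1}\Big)^{1/(m-1)}.
\]
Then $\varrho/N\to0$, and $\varrho/|W|\to\infty$ because $|W|\ge L$. By \eqref{eq:survival},
\[
\BP(N-\tau\le x\varrho\mid U)=\prod_{x\varrho<r\le N}(1-h_{N-r}).
\]
In this range $h_{N-r}\le(|W|/(x\varrho))^m\to0$. It therefore suffices to show that the sum of these $h_{N-r}$ tends to $x^{1-m}$. The sum is at most
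\begin{equation}\label{eq:sum}
\sum_{r>x\varrho}\frac{|W|^m}{r^m}=(1+o(1))\frac{|W|^m}{(m-1)(x\varrho)^{m-1}}=(1+o(1))\,x^{1-m}.
\end{equation}
For the lower bound, fix $\varepsilon>0$ and take $p$ from Proposition~\ref{prop:fraction}(3). By \eqref{eq:np} and \eqref{eq:bk}, w.h.p.\ $h_{N-r}\ge(1-\varepsilon)^m|W|^m/r^m$ for all $x\varrho<r\le(1-p)N/2$. The larger values of $r$ contribute at most $C(p)Z_L\to0$ to \eqref{eq:sum}. Letting $\varepsilon\to0$ proves (1).

(2) Let $p_c<s<t<1$, and choose $\kappa$ such that $\kappa^{-1}\le Z_L\le\kappa$ with probability at least $1/2$. On this event $h_k\le\kappa(1-s)^{-m}/N$ for $k\le sN$, so $\BP(t_L\ge s\mid U)$ is bounded away from $0$. By \eqref{eq:upper}, $\liminf_L\BP(s\le t_L\le t)>0$. Together with \eqref{eq:sub}, this identifies the support.
\end{proof}

\section{The planar model}\label{sec:plane}

Throughout this section $d=2$. We treat together the bond model on the square lattice and the site model on the triangular lattice, both drawn on $\BZ^2$. By an \emph{element} we mean an edge in the first case and a site in the second. In the bond model, a $p$-closed path is a path of the dual lattice which crosses only $p$-closed edges. As before, we give independent labels to all elements of the infinite cylinder.

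\subsection{Near-critical estimates}
An \emph{annulus of size $r$} is a translate of $[-2r,2r]^2\setminus(-r,r)^2$, and a circuit in it is required to surround the hole. We use the following known results. There are constants $a,c,C>0$ and $r_0\ge2$ such that for every large $\ell$ there is $q=q(\ell)\in[\frac12-\ell^{-c},\frac12)$ with these properties.
\begin{itemize}
\item[(N1)] For $r_0\le r\le\ell$, an annulus of size $r$ contains a $q$-open circuit with probability at least $c$.
\item[(N2)] For $r\ge r_0$, an annulus of size $r$ is crossed by a $q$-open path with probability at most $Ce^{-cr/\ell}$. The same bound holds for the probability that it contains no $(1-q)$-open circuit.
\item[(N3)] The probability that two disjoint $q$-closed paths run from next to a given element to distance $\ell$ is at most $C\ell^{-a}$. On the triangular lattice, $a$ can be any number smaller than the backbone exponent $0.3566\ldots$
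\end{itemize}
Here $q(\ell)$ is the supremum of those $p<1/2$ whose characteristic length is at most $\ell$. The bound on $\frac12-q$ is the polynomial bound on the characteristic length. Property (N1) is the Russo--Seymour--Welsh estimate below this length, and (N2) is the exponential decay above it, together with duality. Property (N3) holds because, below the characteristic length, arm probabilities are comparable to their critical values. For all of this see \cite{Kesten} and \cite[Sections 3, 6, 7 and 8.1]{Nolin}. On the square lattice we only need the polynomial decay of the critical one-arm probability. On the triangular lattice the critical probability of two disjoint arms of the same color is $\ell^{-0.3566\ldots+o(1)}$ by \cite{NQSZ}.

\begin{lemma}\label{lem:circuit}
The watershed is a self-avoiding circuit winding once around the cylinder, on the dual lattice in the case of the bond model. Let $\delta\in(0,1)$ and $q=q(L^{1-\delta})$. Then w.h.p.\ this circuit is $q$-closed, and $b_k=0$ for all $k\le n(q)$.
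\end{lemma}

\begin{proof}
In the bond model, $W$ is the cut between two connected sets in a planar graph, so it is dual to a self-avoiding circuit. This circuit separates the plates. In the site model the accepted sites do not span, so $W$ contains a self-avoiding circuit which separates the plates. Each site of $W$ is a bridge of the set of accepted sites, and therefore lies on this circuit.

If $A_{a(q)}$ has a bridge, then there is a $q$-open path of diameter at least $L/3$. By (N2) and a union bound, w.h.p.\ there is none. Then $W(q)=\emptyset$ and $a(q)=n(q)$.
\end{proof}

\subsection{The length of the watershed}

\begin{proposition}\label{prop:length}
There is $c_0>0$ such that, for every $a'<a$, w.h.p.
\[
L^{1+c_0}\le|W|\le L^{2-a'}.
\]
\end{proposition}

\begin{proof}
For the upper bound, let $\ell=L^{1-\delta}$ with $(1-\delta)a>a'$. By Lemma~\ref{lem:circuit}, w.h.p.\ the event in (N3) holds at every element of $W$. The expected number of elements at which it holds is at most $CL^{2-(1-\delta)a}$, and Markov's inequality applies.

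For the lower bound we follow the idea of \cite{AB}: straight runs are rare, so the length grows by a fixed factor from each scale to the next. Let $q=q(L^{3/4})$. Lift the watershed to a path $\gamma$ in the plane, from a point $z$ with first coordinate in $[0,L)$ to $z+(L,0)$. By Lemma~\ref{lem:circuit} we may assume that $\gamma$ is $q$-closed. In the rest of this proof distances are Euclidean.

An \emph{$R$-chain} is a sequence $z=z_0,z_1,\dots,z_k=z+(L,0)$ of vertices of $\gamma$, in their order along $\gamma$, with $R\le|z_i-z_{i-1}|\le3R$. Its length is $\sum_i|z_i-z_{i-1}|$. This is at least $L$ and at most $\sqrt2\,|W|$.

Note that if $R\ge2$, any two vertices $u,v$ of $\gamma$ with $|u-v|\ge R$ can be joined by such steps along the part of $\gamma$ between them. Indeed, if the current vertex is within distance $3R$ of $v$, go to $v$. Otherwise go to the first later vertex at distance at least $R$ from the current one. This step has length at most $2R$, so we remain at distance more than $R$ from $v$.

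Fix a small $\eta\in(0,1/100)$. Call a step of an $R$-chain \emph{straight} if the corresponding part of $\gamma$ stays within distance $\eta R$ of the segment $[z_{i-1},z_i]$.

\medskip
\noindent\textbf{Step 1: straight steps are rare.}
Let $r_0/\eta\le R\le\sqrt L$, and tile the plane by squares of side $R$. For a square $Q$, let $S_Q$ be the event that some $q$-closed path starts in $Q$, ends at distance between $R$ and $3R$ from its starting point, and stays within $\eta R$ of the segment joining its ends.

Round both ends to the grid $\eta R\,\BZ^2$. This gives at most $C\eta^{-4}$ possible segments. Within distance $1$ of each of them choose $\lfloor1/(50\eta)\rfloor$ lattice points at mutual distance at least $40\eta R$. The path passes within distance $3\eta R$ of each point chosen for its segment. So it crosses the annuli of size $4\eta R$ around these points, and none of these annuli contains a $q$-open circuit. They are disjoint, and (N1) gives
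\[
\BP(S_Q)\le\pi_\eta:=C\eta^{-4}e^{-c/\eta}.
\]

Suppose that some $R$-chain with $k$ steps has at least $k/2$ straight steps. We have $k\ge\sqrt L/3$. Among the straight steps we can choose at least $k/5$ whose paths are vertex-disjoint on the cylinder, and the corresponding events $S_Q$ then occur disjointly. There are at most $CL^281^k$ possible sequences of squares containing $z_0,\dots,z_{k-1}$, and at most $2^k$ sets of steps. By the van den Berg--Kesten inequality \cite{BK}, the probability that such a chain exists is at most
\[
CL^2\sum_{k\ge\sqrt L/3}\big(162\,\pi_\eta^{1/5}\big)^k.
\]
Fix $\eta$ so small that $162\,\pi_\eta^{1/5}\le1/2$. Let $R_j:=\eta^j\sqrt L$, and let $J$ be the largest index with $R_J\ge r_0/\eta$. Then $J\ge c\log L$. By a union bound, w.h.p., for every $j\le J$ fewer than half of the steps of any $R_j$-chain are straight.

\medskip
\noindent\textbf{Step 2: refining a chain.}
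Work on this event, and take an $R_j$-chain with $j\le J$. If its step from $u$ to $v$ is not straight, then $\gamma$ has a vertex $w$ between $u$ and $v$ at distance more than $\eta R_j$ from $[u,v]$. Every point of an ellipse with foci $u$ and $v$ lies within its semi-minor axis of $[u,v]$. Hence
\[
|u-w|+|w-v|\ge\sqrt{|u-v|^2+4\eta^2R_j^2}\ge\big(1+\eta^2/5\big)|u-v|.
\]
Insert such a vertex $w$ into every step which is not straight. These steps make up at least a quarter of the length of the chain, so the length grows by a factor of at least $1+\eta^2/20$. Consecutive vertices are now at distance at least $R_{j+1}\ge2$. We can thus insert further vertices to obtain an $R_{j+1}$-chain, and this does not decrease the length.

Starting from any $R_0$-chain, we conclude that $\sqrt2\,|W|\ge L(1+\eta^2/20)^J$, which proves the lower bound.
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorems~\ref{thm:plane} and~\ref{thm:triangular}]
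Recall from Remark~\ref{rem:variants} that \eqref{eq:bk} and \eqref{eq:survival} hold on both lattices.

(1) Let $m=2$. By Lemma~\ref{lem:circuit}, w.h.p.\ $\tau\ge n(q(\sqrt L))$. With \eqref{eq:np} this gives $t_L\ge\frac12-L^{-c}$.

For the other direction, let $\delta:=c_0/5$ and $p:=1-q(L^\delta)\le\frac12+L^{-c}$. By (N2), w.h.p.\ every annulus of size $L^{2\delta}$ centered at a vertex of $V_L$ contains a $p$-open circuit. The watershed winds around the cylinder, so it crosses such a circuit around each of its elements, and it does so at an element of $W(p)$. Thus every element of $W$ is within distance $CL^{2\delta}$ of $W(p)$. By Proposition~\ref{prop:length}, w.h.p.
\[
|W(p)|\ge c\,L^{-4\delta}|W|\ge c\,L^{1+\delta}.
\]
By \eqref{eq:bk}, we then have $h_k\ge cL^{2\delta-2}$ for $k\ge n(p)$, and \eqref{eq:survival} gives
\[
\BP\big(\tau\ge n(p)+L^{2-\delta}\mid U\big)\le\exp(-cL^{\delta}).
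\]
With \eqref{eq:np} this shows that w.h.p.\ $t_L\le\frac12+L^{-c}$.

(2) Let $m>2/a$. Choose $a'<a$ with $a'm>2$, and then $\delta\in(0,1)$ with $\delta(m-1)<a'm-2$. By \eqref{eq:bk}, \eqref{eq:survival} and Proposition~\ref{prop:length}, w.h.p.
\[
\BP\big(N-\tau\ge L^{2-\delta}\mid U\big)\le\sum_{r\ge L^{2-\delta}}\frac{|W|^m}{r^m}\le CL^{2-a'm+\delta(m-1)}\to0.
\]
So $m_0$ can be taken to be the least integer greater than $2/a$. On the triangular lattice we may take $a=0.35$ in (N3), and then $2/a<6$.
\end{proof}

\end{document}
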